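\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\bx}{\mathbf x}
\newcommand{\gn}{\mathfrak g_n}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Law}{Law}

\title[The Mean-Field Limit of Optimal Control in Hilbert Spaces]{The Mean-Field Limit of Controlled Particle Systems in Hilbert Spaces with Idiosyncratic and Common Noise: Validity, Failure and Optimal Rate}
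\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the optimal control of $n$ interacting stochastic evolution equations in a Hilbert space, driven by a common noise and by nonzero additive idiosyncratic noises. No convexity is assumed. We prove that the particle values converge to the McKean--Vlasov value for all Lipschitz data if and only if the controllability Gramian of the linear part is compact. When it is not compact, even a scalar idiosyncratic noise destroys the limit: for a smooth pairwise cost with values in $[0,1]$, all the particle values are close to $0$ while the McKean--Vlasov value is close to $1$. When the idiosyncratic noise is smoothing, we bound the error, uniformly in the initial configuration, by the Gaussian complexity of the test functions through which the particles interact. This gives the optimal rate $n^{-1/2}$ for nonconvex control of coupled stochastic heat equations with multiplicative common noise.
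\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper determines when an optimal control problem for many infinite dimensional particles may be replaced by its mean-field version, and estimates the resulting error. In a real separable Hilbert space $H$, let $\bx(t)=(x_1(t),\dots,x_n(t))$ solve
\begin{equation}\label{particles}
\begin{cases}
\dd x_i=[Ax_i+f(x_i,\mu_{\bx})+Gb(x_i,\mu_{\bx},a_i)]\dd t+\sigma\,\dd W^i+\sigma_0(x_i,\mu_{\bx})\dd W^0,\quad t\in[0,T],\\
x_i(0)=x_i\in H.
\end{cases}
\end{equation}
Here $\mu_{\bx}=\frac1n\sum_i\delta_{x_i}$, $A$ generates a $C_0$-semigroup $S$, $G$ is a bounded control operator, and $W^0,\dots,W^n$ are independent cylindrical Wiener processes. A planner who observes all the noises minimizes
\begin{equation}\label{cost}
J_n(\bx;\mathbf a)=\E\Big[\int_0^T\frac1n\sum_{i=1}^n l(x_i(t),\mu_{\bx(t)},a_i(t))\dd t+U(\mu_{\bx(T)})\Big].
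\end{equation}
We write $u_n(\bx)$ for the infimum and $\V(\mu)$ for the value of the associated McKean--Vlasov problem.

De Feo, Gozzi, \'Swi\k{e}ch and Wessels \cite{dFGSW} developed a limit theory for such systems when $\sigma=0$. In that case every particle control is also a mean-field control, so that $\V(\mu_\bx)\le u_n(\bx)$. If $\sigma\ne0$, the planner can make each particle react to the private shocks of all the others. This has no counterpart in the limit problem, and the question is how much the planner gains from it.

\paragraph{\textbf{Literature: finite dimensional particles.}}
For $H=\R^d$ the gain vanishes in great generality, by Lacker \cite{La} and, with common noise, by Djete, Possama\"i and Tan \cite{DPT}. The rate is $1/n$ if $\V$ is smooth \cite{GPW}. Without convexity $\V$ need not be differentiable, and algebraic rates were obtained in \cite{CDJS,DDJ,CDJM}. In particular, Daudin, Delarue and Jackson \cite{DDJ} reached $n^{-1/2}$ on the torus for costs that are Lipschitz and semiconcave in a negative Sobolev norm. Munoz \cite{Mu} recently found the optimal rate for Wasserstein-Lipschitz costs and additive noises, which is $n^{-1/d}$ for $d\ge3$.

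\paragraph{\textbf{Literature: infinite dimensional particles.}}
The convergence theorem of \cite{dFGSW} is qualitative and uses a compact operator $B$ defining a weaker norm. Criens \cite{Cr} and Criens and Ritter \cite{CR} proved qualitative limit theorems with idiosyncratic noise only, also under compactness assumptions. Lauri\`ere and Talbi \cite{LT} obtained a logarithmic rate for path-dependent problems in continuous time without common noise. For systems without a planner, dimension-free rates are known: see Hong, Liu and Yang \cite{HLY} for SPDEs, and Han, Hu and Long \cite{HHL} for metrics of small Rademacher complexity.

\paragraph{\textbf{Main results.}}
The relevant object is the controllability Gramian
\[
\Gamma:=\int_0^TS(t)GG^*S(t)^*\dd t .
\]
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma$ is compact, then $u_n(\bx^n)\to\V(\mu)$ whenever $\mu_{\bx^n}\to\mu$, for all Lipschitz data (Theorem \ref{thm:conv}). Both noises may be degenerate.
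\item If $\Gamma$ is not compact and $\sigma\neq0$, the limit is false. There is a smooth pairwise cost with values in $[0,1]$ such that $u_n(\mathbf 0)\le\varepsilon$ for every $n$ and $\V(\delta_0)\ge1-\varepsilon$ (Theorem \ref{thm:fail}). Thus, for every $\sigma\ne0$, compactness of $\Gamma$ is necessary and sufficient.
\item Suppose that the idiosyncratic noise is smoothing and that the particles interact through a class $\F$ of test functions. Then $\sup_{\bx}|u_n(\bx)-\V(\mu_\bx)|$ is bounded by a multiple of the Gaussian complexity of $\F$ (Theorem \ref{thm:rate}). For interactions through Hilbert space valued averages, the rate is $n^{-1/2}$ and cannot be improved.
\end{enumerate}

\paragraph{\textbf{Comparison with earlier work.}}
As far as we know, no failure of the mean-field control limit for smooth bounded data was known, and no algebraic rate was known for nonconvex control of interacting SPDEs. The mechanism in (ii) is that the planner can give every particle its own label and then record all the realized noises in one vector shared by the population.

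Two ideas are taken from \cite{Mu}: freezing the idiosyncratic paths to produce mean-field controls, and repeated recoupling by optimal transport. In (i) we combine them with a delay of the noise by one time step. The heat kernel estimates of \cite{Mu} are finite dimensional, and we prove (iii) differently. A minimax argument reduces the problem to a single particle with random costs. We show that the Hamilton--Jacobi--Bellman (HJB) equation of this particle preserves Gaussian complexity. We then prove a uniform law of large numbers, with the rate of independent samples, for particles with arbitrary bounded adapted drifts.

Throughout, the idiosyncratic noise is additive and the volatilities are not controlled. In (iii), $\sigma_0$ may depend on the state but not on the measure. We do not study viscosity solutions of the limit HJB equation, which are a main topic of \cite{dFGSW}.

\paragraph{\textbf{Applications.}}
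In Section \ref{sec:appl} we treat the synchronization of stochastic heat equations. We also add individual shocks to the two economic models of \cite{dFGSW}.

\section{Notation}

\begin{itemize}
\item $H,K,\Xi,Y$ are real separable Hilbert spaces. $L_2(\Xi,H)$ is the space of Hilbert--Schmidt operators, with norm $\|\cdot\|_2$. The control set $\Lambda$ is a Polish space.
\item $\mathcal P_2(E)$ is the Wasserstein space over a complete separable metric space $E$, and $d_1,d_2$ are the Wasserstein distances. We write $\la\varphi,\mu\ra=\int\varphi\,\dd\mu$.
\item $\mathrm{BL}_p$ is the set of functions $H\to\R$ whose supremum norm and Lipschitz constant are at most $p$. It is compact and metrizable for pointwise convergence, and integration against a finite signed measure is continuous on it. A \emph{class} is a nonempty subset of some $\mathrm{BL}_p$. All our suprema over classes therefore reduce to countable ones.
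\item For $c\in\R^n$, $|c|_2:=(\frac1n\sum_ic_i^2)^{1/2}$. With $g_1,\dots,g_n$ independent standard Gaussian variables, the \emph{Gaussian complexity} of a class $\cC$ is
\[
\gn(\cC):=\sup_{z_1,\dots,z_n\in H}\E\sup_{\varphi\in\cC}\frac1n\sum_{i=1}^ng_i\varphi(z_i).
\]
\item Filtrations are augmented and equations are understood in the mild sense \cite{DZ}. Constants $C$ never depend on $n$ or on the controls.
\end{itemize}

\section{The Control Problems}

\subsection{The Particle Problem}
A control $\mathbf a$ is a $\Lambda^n$-valued process which is progressive for the filtration of $W^0,\dots,W^n$, all of which are cylindrical Wiener processes in $\Xi$. We set $u_n(\bx)=\inf_{\mathbf a}J_n(\bx;\mathbf a)$. Since the data are autonomous, we only consider the initial time $0$.

\subsection{The Limit Problem}\label{sec:limit}
Let $\xi\sim\mu$, a uniform variable $\upsilon$ on $(0,1)$, and cylindrical Wiener processes $W,W^0$ be independent. For a $\Lambda$-valued process $\alpha$, progressive for the filtration of $(\xi,\upsilon,W,W^0)$, let
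\begin{equation}\label{MKV}
\dd X=[AX+f(X,m_t)+Gb(X,m_t,\alpha)]\dd t+\sigma\,\dd W+\sigma_0(X,m_t)\dd W^0,\qquad X(0)=\xi,
\end{equation}
where $m_t=\Law(X(t)\,|\,W^0)$. We set
\[
J(\mu;\alpha)=\E\Big[\int_0^Tl(X(t),m_t,\alpha(t))\dd t+U(m_T)\Big],\qquad\V(\mu)=\inf_\alpha J(\mu;\alpha).
\]
The variable $\upsilon$ allows atoms of $\mu$ to split, as in the lifted problem of \cite{dFGSW}.

\begin{remark}\label{rem:freeze}
Let $\zeta$ be a further independent random element of a Polish space. Allow $\alpha$ to depend on $\zeta$ from time $0$ on, and take $m_t=\Law(X(t)\,|\,\zeta,W^0)$. The cost is still at least $\V(\mu)$. Indeed, for almost every value of $\zeta$ the section of $\alpha$ is an admissible control and the section of $X$ is its state, so Fubini's theorem applies. For the same reason, independent randomization does not lower $u_n$.
\end{remark}

\subsection{Passing from One Problem to the Other}\label{sec:pass}
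We use each of the following constructions twice.

\emph{Independent copies.} Let $\alpha=\alpha(\xi,\upsilon,W,W^0)$ be a control for $\mu=\mu_\bx$, with flow $m$. Take independent uniform variables $\upsilon_i$ and put $a_i=\alpha(x_i,\upsilon_i,W^i,W^0)$. Let $X_i$ solve \eqref{MKV} with this flow $m$ and with $(x_i,a_i,W^i)$ in place of $(\xi,\alpha,W)$. Given $W^0$, the $X_i(t)$ are independent and the average of their laws is $m_t$. Moreover,
\begin{equation}\label{copies}
J(\mu_\bx;\alpha)=\E\Big[\int_0^T\frac1n\sum_il(X_i,m_t,a_i)\dd t+U(m_T)\Big].
\end{equation}

\emph{Frozen noises.} Given a particle control, put $\nu_t=\mu_{\bx(t)}$ and $\zeta=(W^1,\dots,W^n)$. Add independent $\xi\sim\mu_\bx$, $\upsilon$ and $W$. Let $\G_t$ be generated by the whole path $\zeta$ and by $W^0$ up to time $t$. Let $\G_t^+$ be generated by $\G_t$, $\xi$, $\upsilon$ and $W$ up to time $t$. By Remark \ref{rem:freeze}, every $\G^+$-progressive control, with laws conditioned on $\G_T$, has cost at least $\V(\mu_\bx)$.

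\section{Assumptions and Preliminaries}

The first two assumptions are in force throughout.

\begin{assumption}\label{A1}
$A$ generates a $C_0$-semigroup $S$ on $H$, $G\in L(K,H)$, $\sigma\in L(\Xi,H)$, and the operators $Q_t:=\int_0^tS(r)\sigma\sigma^*S(r)^*\dd r$ have finite trace.
\end{assumption}

\begin{assumption}\label{A2}
The maps $f,b,\sigma_0,l,U$, with values in $H,K,L_2(\Xi,H),\R,\R$, are Lipschitz in $(x,\mu)\in H\times\mathcal P_2(H)$, uniformly in $a$, and continuous in $a$. The maps $b$ and $l(0,\delta_0,\cdot)$ are bounded.
\end{assumption}

By the contraction principle, \eqref{particles} and \eqref{MKV} have unique progressive solutions with second moments bounded in time. The function $\V$ is $d_2$-Lipschitz: use $\upsilon$ to couple two initial laws optimally, keep the control, and apply Gr\"onwall's inequality. Unbounded controls are discussed in Remark \ref{rem:unbounded}.

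The next two assumptions are needed only for the rate.

\begin{assumption}[Interaction]\label{A3}
$\F\subset\mathrm{BL}_1$ is closed, convex and symmetric, and contains the constant $1$. Put $d_\F(\mu,\nu)=\sup_{\varphi\in\F}\la\varphi,\mu-\nu\ra$. We have $f=0$ and
\[
b(x,\mu,a)=b_0(x,\theta(x,\mu),a)+\Theta(x)\la\psi,\mu\ra,\qquad l(x,\mu,a)=l_0(x,\theta(x,\mu),a),
\]
where, for some $L>0$:
\begin{enumerate}[label=(\roman*)]
\item $b_0$ and $l_0$ are bounded and Lipschitz in $(x,\theta)\in H\times\R^q$, uniformly in $a$;
\item $U$ and $\theta(x,\cdot)$ are $L$-Lipschitz for $d_\F$, and the components of $\theta(\cdot,\mu)$ belong to $L\F$;
\item $\|\Theta(x)\|_{L(Y,K)}\le L$, and $\psi:H\to Y$ satisfies $\la y,\psi(\cdot)\ra\in L\F$ for $|y|\le1$.
\end{enumerate}
\end{assumption}

We write $r_n:=\gn(\F)$. Since $\pm1\in\F$, we have $r_n\ge\sqrt{2/(\pi n)}$, and any $d_\F$-Lipschitz function of $\mu$ alone may serve as a component of $\theta$.

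The basic example is a map $\psi:H\to Y$ which is bounded by $1$ and $1$-Lipschitz, with $\F$ the closed convex hull of $\pm1$ and of the functions $\la y,\psi\ra$, $|y|\le1$. Since $\E|\sum_ig_i\psi(z_i)|\le\sqrt n$, in this case
\begin{equation}\label{hilbertrate}
r_n\le2n^{-1/2}.
\end{equation}

\begin{assumption}[Smoothing]\label{A4}
$\sigma_0$ does not depend on $\mu$, and for some $\gamma\in[\frac12,1)$ one of the following holds for $0<t\le T$.
\begin{enumerate}[label=(\alph*)]
\item $\sigma_0$ is constant, $S(t)G$ maps into the range of $Q_t^{1/2}$, and $\|Q_t^{-1/2}S(t)G\|_2\le Ct^{-\gamma}$.
\item $\sigma_0$ has a Lipschitz Fr\'echet derivative, $\sigma$ has a bounded right inverse $\sigma^{-1}$, and $\|S(t)G\|_2\le Ct^{1/2-\gamma}$.
\end{enumerate}
\end{assumption}

\subsection{The Gramian}
Let $R_t:=\{\int_0^tS(r)Ga(r)\dd r:\ |a(\cdot)|\le1\}$.

\begin{lemma}\label{lem:gramian}
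For each $t\in(0,T]$, the set $R_t$ is relatively compact if and only if $\Gamma$ is compact.
\end{lemma}
\begin{proof}
We have $\Gamma=\mathcal L\mathcal L^*$, where $\mathcal La=\int_0^TS(r)Ga(r)\dd r$ on $L^2(0,T;K)$. Thus $\Gamma$ is compact exactly when $\mathcal L$ is, and then $R_t$ is relatively compact. Conversely, if $R_t$ is relatively compact, so is $R_T\subset\sum_{0\le j<T/t}S(jt)R_t$. If $\|a\|_{L^2}\le1$, then $\|a\mathbf 1_{|a|>c}\|_{L^1}\le1/c$, so $\mathcal La$ lies within $C/c$ of $cR_T$. Since $c$ is arbitrary, $\mathcal L$ is compact.
\end{proof}

\subsection{Properties of the Gaussian Complexity}

\begin{lemma}\label{lem:weights}
Let $\cC$ be a class.
\begin{enumerate}[label=(\roman*)]
\item For $z\in H^n$ and $c\in\R^n$, $\ \E\sup_{\cC}\frac1n\sum_ic_ig_i\varphi(z_i)\le2|c|_2\,\gn(\cC)$.
\item Let $(Y_i,Y_i',c_i)$ be independent random triples in $H\times H\times\R$, each with the same law as $(Y_i',Y_i,c_i)$. Then
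\[
\E\sup_\cC\frac1n\sum_ic_i(\varphi(Y_i)-\varphi(Y_i'))\le6\,\gn(\cC)\,\E|c|_2.
\]
In particular, $\E\sup_\cC\frac1n\sum_i(\varphi(Y_i)-\E\varphi(Y_i))\le6\gn(\cC)$ for independent $Y_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Normalize $|c|_2=1$ and let $k_i=\lceil c_i^2\rceil$, so that $\sum k_i\le2n$. By Jensen's inequality, adding independent centered terms does not decrease the expectation. We may therefore replace $c_ig_i$ by a sum of $k_i$ standard Gaussians, and add terms until there are $2n$. Splitting them into two groups of $n$ gives the bound.

(ii) The summands are symmetric, so we may multiply them by independent signs $\epsilon_i$. Separate the terms with $Y_i$ from those with $Y'_i$. Since $g_i$ has the law of $\epsilon_i|g_i|$, Jensen's inequality replaces the signs by Gaussians at the price of a factor $\sqrt{\pi/2}$. Now apply (i) conditionally. The last claim follows by taking independent copies $Y_i'$ and $c_i=1$.
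\end{proof}

\subsection{Stability in $L^1$}

\begin{lemma}\label{lem:L1}
Let $\sigma_0$ be of class $C^1$ and independent of $\mu$. Let $X,X'$ solve $\dd X=(AX+\beta)\dd t+\sigma\dd W+\sigma_0(X)\dd W^0$ with the same initial value and with square integrable progressive drifts $\beta,\beta'$. Then
\[
\E|X(t)-X'(t)|\le C\int_0^t\E|\beta(r)-\beta'(r)|\dd r.
\]
\end{lemma}
\begin{proof}
Write $\sigma_0(X)-\sigma_0(X')=B_t(X-X')$, where $B_t$ is the average of $D\sigma_0$ over the segment from $X'(t)$ to $X(t)$. It is progressive and bounded. For $t\ge r$ let
\[
\delta^r(t)=S(t-r)(\beta(r)-\beta'(r))+\int_r^tS(t-s)B_s\delta^r(s)\dd W^0(s).
\]
The stochastic Fubini theorem and uniqueness give $X(t)-X'(t)=\int_0^t\delta^r(t)\dd r$. By Gr\"onwall's inequality, the second moment of $\delta^r(t)$ given the past at time $r$ is at most $C|\beta(r)-\beta'(r)|^2$. Hence $\E|\delta^r(t)|\le C\E|\beta(r)-\beta'(r)|$.
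\end{proof}

\begin{remark}[Quadratic control costs]\label{rem:unbounded}
Let $\Lambda\ni0$ be a closed subset of a separable Hilbert space, with square integrable controls, and let $\sigma_0$ be as in Lemma \ref{lem:L1}. Suppose that our assumptions hold on bounded parts of $\Lambda$, that the data are Lipschitz for $|\cdot|+d_1$ uniformly in $a$, and that
\[
|b(x,\mu,a)|\le C(1+|a|),\qquad l(x,\mu,a)-l(x,\mu,0)\ge c|a|^2-C,\quad c>0.
\]
Replace a control by $0$ wherever its norm exceeds $R$. This saves at least $\E\int(c|a|^2-C)\mathbf 1_{|a|>R}\dd t$, averaged over the particles. By Lemma \ref{lem:L1} and Gr\"onwall's inequality, the change of the states costs at most $C\E\int(1+|a|)\mathbf 1_{|a|>R}\dd t$. So, for some $R$ independent of $n$, both $u_n$ and $\V$ are unchanged if we impose $|a|\le R$. Theorems \ref{thm:conv} and \ref{thm:rate} therefore cover this case.
\end{remark}

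\section{Convergence of the Value Functions}

\subsection{Compactness of the Controlled States}
Call a sequence of $E$-valued random variables \emph{precompact} if their laws are relatively compact in $\mathcal P_2(E)$. This property is preserved by Lipschitz maps, by forming pairs, and by $L^2$-limits that are uniform along the sequence. We need two more facts.
\begin{enumerate}[label=(P\arabic*)]
\item If $(X^n)$ is precompact, so is any sequence of conditional laws of the $X^n$. Indeed, the $X^n$ are within $\varepsilon$ in $L^2$ of variables with values in one finite set, and the probability measures on that set form a compact set.
\item Let $(\nu^n)$, $(\tilde\nu^n)$ be precompact sequences of random measures such that $\la\varphi,\nu^n-\tilde\nu^n\ra\to0$ in probability for every bounded continuous $\varphi$. Then $\E d_2^2(\nu^n,\tilde\nu^n)\to0$, because every limit law of the pair is carried by the diagonal.
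\end{enumerate}

\begin{lemma}\label{lem:compact}
Let $\Gamma$ be compact and let $\mu_{\bx^n}$ converge in $\mathcal P_2(H)$. Choose arbitrary controls. Let $X^n$ be either the solution of \eqref{MKV} started from $\mu_{\bx^n}$, or the component $x_I$ of the solution of \eqref{particles} started from $\bx^n$, where $I$ is an independent uniform index. Then $(X^n(t))_n$ is precompact for every $t$.
\end{lemma}
\begin{proof}
In the second case $\mu_{\bx(t)}$ is the law of $x_I(t)$ given all the noises. Hence in both cases
\begin{equation}\label{picard}
X^n(t)=Y^n(t)+\int_0^tS(t-r)f(X^n(r),m^n_r)\dd r+\int_0^tS(t-r)\sigma_0(X^n(r),m^n_r)\dd W^0(r),
\end{equation}
where $m^n_r$ is a conditional law of $X^n(r)$. Here $Y^n(t)$ is the sum of $S(t)X^n(0)$, a Gaussian variable with covariance $Q_t$, and an element of $\|b\|_\infty R_t$. By Lemma \ref{lem:gramian}, $(Y^n(t))_n$ is precompact.

Regard $Y^n$ as given. The Picard iterates for \eqref{picard}, started at $Y^n$, converge in $L^2$ uniformly in $n$ and $t$. So it suffices to show that one iteration preserves precompactness at all times. By (P1), each integrand $F^n(r)$ in \eqref{picard} is then precompact for fixed $r$. Let $\pi_d$ be finite rank orthogonal projections increasing to the identity of $H$. We have
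\[
\sup_n\E\big|F^n(r)-\pi_dF^n(r)\mathbf 1_{|F^n(r)|\le d}\big|^2\to0\qquad(d\to\infty),
\]
boundedly in $r$. The integrals of the truncated integrands are finite dimensional and have bounded fourth moments, so they are precompact. By dominated convergence they approximate the original integrals in $L^2$, uniformly in $n$.
\end{proof}

\subsection{Convergence of $u_n$}

\begin{theorem}\label{thm:conv}
Let Assumptions \ref{A1} and \ref{A2} hold and let $\Gamma$ be compact. If $\bx^n\in H^n$ and $\mu_{\bx^n}\to\mu$ in $\mathcal P_2(H)$, then $u_n(\bx^n)\to\V(\mu)$.
\end{theorem}
\begin{proof}
Since $\V$ is continuous, it is enough to compare $u_n(\bx^n)$ with $\V(\mu_{\bx^n})$. We drop the superscript $n$.

\textbf{Step 1: upper bound.} Take a $1/n$-optimal control for $\V(\mu_\bx)$ and form the independent copies $\mathbf X=(X_i)$ of Section \ref{sec:pass}. By Lemma \ref{lem:compact} and (P1), $m_t$ and $\mu_{\mathbf X(t)}$ are precompact. By conditional independence and (P2), $\E d_2^2(\mu_{\mathbf X(t)},m_t)\to0$ for every $t$, and this quantity is bounded. If $\bx(\cdot)$ solves \eqref{particles} with the controls $a_i$, Gr\"onwall's inequality gives
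\[
\sup_t\frac1n\sum_i\E|x_i(t)-X_i(t)|^2\le C\int_0^T\E d_2^2(\mu_{\mathbf X(t)},m_t)\dd t\to0.
\]
Comparing \eqref{cost} with \eqref{copies} yields $\limsup u_n(\bx)\le\V(\mu)$.

\textbf{Step 2: a random sequence of indices.} Take a $1/n$-optimal particle control and freeze the noises as in Section \ref{sec:pass}. Fix $p\in\mathbb N$, $\delta=T/p$ and $t_k=k\delta$. For $0\le k<p$ put
\[
N^i_k=\int_{t_k}^{t_{k+1}}S(t_{k+1}-r)\sigma\,\dd W^i(r),\qquad \varrho_k=\frac1n\sum_i\delta_{(x_i(t_k),N^i_k)},
\]
and define $N_k$ in the same way from $W$. These Gaussian variables have a common law $\mathcal N$. The $N_k^i$, $i\le n$, are independent of one another and of $\bx(t_k)$. So Lemma \ref{lem:compact}, (P1) and (P2) give, for fixed $p$,
\[
\varepsilon_n^2:=\max_k\E d_2^2(\varrho_k,\nu_{t_k}\otimes\mathcal N)\to0.
\]

We construct $\G^+_{t_k}$-measurable indices $I_k$, each uniform on $\{1,\dots,n\}$ given $\G_T$. Split $\upsilon$ into $p$ independent uniform variables, and use the first to choose $I_0$ with $x_{I_0}=\xi$. Suppose that $I_{k-1}$ has been constructed. Since $N_{k-1}$ is independent of $\G^+_{t_{k-1}}\vee\G_T$, the pair $(x_{I_{k-1}}(t_k),N_{k-1})$ has law $\nu_{t_k}\otimes\mathcal N$ given $\G_T$. This measure and $\varrho_k$ are both $\G_{t_k}$-measurable, because $\G_0$ contains the whole of $\zeta$. Choose an optimal coupling between them measurably \cite[Corollary 5.22]{Vi}. Use a fresh uniform variable to draw $I_k$ from its disintegration at that pair, breaking ties between equal atoms uniformly. Then $I_k$ has the required properties and
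\begin{equation}\label{recouple}
\E|x_{I_k}(t_k)-x_{I_{k-1}}(t_k)|^2+\E|N^{I_k}_k-N_{k-1}|^2\le\varepsilon_n^2 .
\end{equation}
In words, we jump to a nearby particle whose next noise increment is close to the last increment of $W$.

\textbf{Step 3: lower bound.} Set $\hat X(t)=x_{I_k}(t)$ and $\alpha(t)=a_{I_k}(t)$ on $[t_k,t_{k+1})$, the last interval being closed. Then $\Law(\hat X(t)|\G_T)=\nu_t$ and
\[
\E\Big[\int_0^Tl(\hat X,\nu_t,\alpha)\dd t+U(\nu_T)\Big]=J_n(\bx;\mathbf a).
\]
The process $\hat X$ satisfies the mild form of \eqref{MKV} with flow $\nu$, except that $N(t):=\int_0^tS(t-r)\sigma\dd W$ is replaced on the $k$-th interval by
\[
\hat N(t)=\sum_{j=1}^kS(t-t_j)\big(x_{I_j}(t_j)-x_{I_{j-1}}(t_j)\big)+\sum_{j=0}^{k-1}S(t-t_{j+1})N_j^{I_j}+\Big[\int_{t_k}^tS(t-r)\sigma\dd W^i\Big]_{i=I_k}.
\]
Each $I_j$ is independent of $\G_T$. Hence the last term, and the term $j=0$ of the second sum, have second moments at most $C\Tr Q_\delta$. In the other terms of that sum we use \eqref{recouple} and, for $k\ge1$,
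\[
\sum_{j=1}^{k-1}S(t-t_{j+1})N_{j-1}=\int_0^{t_{k-1}}S(t-\delta-r)\sigma\,\dd W(r).
\]
This gives $\sup_t\E|\hat N(t)-N(t)|^2\le C(p^2\varepsilon_n^2+e_\delta^2)$, where
\[
e_\delta^2:=\Tr Q_{2\delta}+\int_0^T\|(S(\delta)-I)S(r)\sigma\|_2^2\,\dd r\to0\qquad(\delta\to0).
\]
Let $X$ solve \eqref{MKV} with the control $\alpha$ and $m_t=\Law(X(t)|\G_T)$. Since $\E d_2^2(m_t,\nu_t)\le\E|X(t)-\hat X(t)|^2$, Gr\"onwall's inequality bounds both quantities by $C(p^2\varepsilon_n^2+e_\delta^2)$. Therefore
\[
\V(\mu_\bx)\le u_n(\bx)+1/n+C(p\varepsilon_n+e_\delta).
\]
Let $n\to\infty$ and then $p\to\infty$.
\end{proof}

\section{Failure of the Mean-Field Limit}

\begin{theorem}\label{thm:fail}
Let Assumption \ref{A1} hold, let $\sigma\ne0$, and suppose that $\Gamma$ is not compact. Let $\Lambda$ be the closed unit ball of $K$, let $b(x,\mu,a)=a$, and let $f$, $\sigma_0$ and $l$ vanish. For every $\varepsilon\in(0,\frac14)$ there is a $C^\infty$ map $\psi:H\to\ell^2$, with $|\psi|\le1$ and with bounded derivatives of every order, such that for
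\[
U(\mu)=\iint\big(1-\la\psi(x),\psi(y)\ra\big)\mu(\dd x)\mu(\dd y)\in[0,1]
\]
we have $u_n(0,\dots,0)\le4\varepsilon$ for all $n$, while $\V(\delta_0)\ge1-2\varepsilon$.
\end{theorem}
\begin{proof}
\textbf{Step 1: labels and records.} By Lemma \ref{lem:gramian}, there is $\rho>0$ such that $R_T$ contains infinitely many points at mutual distance at least $10\rho$. Choose a unit vector $e$ with $\sigma^*e\neq0$ and put $v(\delta)=\la Q_\delta e,e\ra$. Then $v(\delta)/\delta\to|\sigma^*e|^2>0$ as $\delta\to0$. Let $M=\sup_{t\le T}\|S(t)G\|$. We can fix $\delta_1\in(0,T)$ so small that $\eta:=M\delta_1$ satisfies
\begin{equation}\label{delta1}
\eta\le\rho,\qquad4\eta\le\varepsilon\sqrt{v(\delta_1)},\qquad\Tr Q_{\delta_1}\le\varepsilon\rho^2 .
\end{equation}
Next fix $\delta_2\in(0,\delta_1]$ with $v(\delta_2)\le\varepsilon\eta^2$.

Switching a control off on $[T-\delta_2,T]$ moves its endpoint by at most $\eta$. So there are deterministic controls $a^i$, $i\in\mathbb N$, which vanish on that interval and whose endpoints $y_i=\int_0^TS(T-t)Ga^i(t)\dd t$ are $8\rho$-separated. These are the labels.

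The points reachable by controls supported in $[T-\delta_2,T]$ form $R_{\delta_2}$, which lies in the ball of radius $\eta$. By Lemma \ref{lem:gramian} it contains a $5\kappa$-separated sequence $(z_j)$ for some $\kappa>0$, and necessarily $5\kappa\le2\eta$. These are the records.

Choose an orthogonal projection $\Pi$ with finite dimensional kernel and $\Tr(\Pi Q_T\Pi)\le\varepsilon\kappa^2$. The sequences $(I-\Pi)y_i$ and $(I-\Pi)z_j$ have convergent subsequences. After passing to subsequences we may thus assume
\[
|\Pi(y_i-y_j)|\ge7\rho,\qquad|\Pi(z_i-z_j)|\ge4\kappa\qquad(i\ne j).
\]
Reindex the records as $z_s$, with $s$ in the countable set $\mathcal S=\bigcup_{n\ge1}\mathbb Z^n$.

\textbf{Step 2: the cost.} Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-\frac43,\frac43]$. For $s\in\mathbb Z^n$ define
\[
\psi_s(x)=\sum_{i=1}^n\chi\Big(\frac{|\Pi(x-y_i-z_s)|}\kappa\Big)\,\chi\Big(\frac{\la x,e\ra-s_i\eta}{3\eta}\Big).
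\]
For distinct pairs $(i,s)$ the points $\Pi(y_i+z_s)$ are at least $4\kappa$ apart. Hence the supports of all the summands are uniformly separated. It follows that $\psi=(\psi_s)_{s\in\mathcal S}$ is smooth with bounded derivatives, and that $\sum_s\psi_s\le1$. Note that $U(\mu)=1-\sum_s\la\psi_s,\mu\ra^2$.

\textbf{Step 3: the particle value.} Particle $i$ uses $a^i$ until time $T-\delta_2$. At that time the planner computes $s\in\mathbb Z^n$ by
\[
s_i=\Big\lfloor\eta^{-1}\Big\la e,\ y_i+\int_0^{T-\delta_2}S(T-r)\sigma\,\dd W^i(r)\Big\ra\Big\rfloor ,
\]
and all the particles then use the control leading to $z_s$. Thus $x_i(T)=y_i+z_s+N^i$, where $N^i$ is Gaussian with covariance $Q_T$, and
\[
|\la x_i(T),e\ra-s_i\eta|\le2\eta+\Big|\Big\la e,\int_{T-\delta_2}^TS(T-r)\sigma\,\dd W^i(r)\Big\ra\Big|.
\]
By Chebyshev's inequality, with probability at least $1-2\varepsilon$ the last term is at most $\eta$ and $|\Pi N^i|\le\kappa$. On that event $\psi_s(x_i(T))=1$. By Jensen's inequality the expected cost is at most $1-(1-2\varepsilon)^2\le4\varepsilon$.

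\textbf{Step 4: the mean-field value.} Take any control in \eqref{MKV} and any fixed $s\in\mathcal S$. Write
\[
X(T)=\xi'+N'+w,\qquad\xi'=S(\delta_1)X(T-\delta_1).
\]
Here $|w|\le\eta$, and $N'$ is Gaussian with covariance $Q_{\delta_1}$ and independent of $(\xi',W^0)$. If $\psi_s(X(T))>0$ and $|N'|\le\rho$, then for some $i$
\[
|\Pi(\xi'-z_s-y_i)|\le3\rho,\qquad|\la N'+\xi',e\ra-s_i\eta|\le5\eta .
\]
The first inequality holds for at most one $i$, which is determined by $\xi'$. The second then confines $\la N',e\ra$ to an interval of length $10\eta$ determined by $\xi'$. Conditioning on $(\xi',W^0)$ and using \eqref{delta1}, we get
\[
\la\psi_s,m_T\ra\le\frac{\Tr Q_{\delta_1}}{\rho^2}+\frac{10\eta}{\sqrt{2\pi v(\delta_1)}}\le2\varepsilon\quad\text{a.s.}
\]
Since $\sum_s\la\psi_s,m_T\ra\le1$, we conclude that $U(m_T)\ge1-2\varepsilon$.
\end{proof}

\section{The Rate of Convergence}

\begin{theorem}\label{thm:rate}
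Let Assumptions \ref{A1}--\ref{A4} hold. There is a constant $C$ such that, for all $n\ge1$ and all $\bx\in H^n$,
\[
|u_n(\bx)-\V(\mu_\bx)|\le C\,\gn(\F).
\]
In particular, the error is at most $Cn^{-1/2}$ in the setting of \eqref{hilbertrate}.
\end{theorem}

The exponent $1/2$ is optimal. Let $b$, $l$, $\sigma_0$ and $\bx$ vanish, let $\mathcal N$ be the centered Gaussian law with covariance $Q_T$, and let $U(\mu)=|\la\varphi,\mu-\mathcal N\ra|$, where $\varphi\in\F$ is not $\mathcal N$-a.e.\ constant. Then $\V(\delta_0)=0$, and $\sqrt n\,u_n(\mathbf 0)$ has a positive limit by the central limit theorem. Also, Assumption \ref{A4} cannot be dropped, since the data of Theorem \ref{thm:fail} satisfy Assumption \ref{A3} with $r_n\le2n^{-1/2}$.

For the rest of this section the assumptions of Theorem \ref{thm:rate} hold, and constants do not depend on $\bx$.

\subsection{Integration by Parts}
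Let $X^{t,x}_s$ solve $\dd X=AX\dd s+\sigma\dd W+\sigma_0(X)\dd W^0$ with $X_t=x$. Its derivative in the direction $Gk$, $k\in K$, solves
\[
J^{t,x}_sk=S(s-t)Gk+\int_t^sS(s-r)D\sigma_0(X^{t,x}_r)[J^{t,x}_rk]\,\dd W^0(r).
\]
We use versions that are jointly measurable in the parameters. We write $\E_W$ for integration over $W$ alone.

\begin{lemma}\label{lem:bismut}
For $t<s$ there is a $K$-valued random variable $\omega^{t,x}_s$, depending only on the increments of $(W,W^0)$ on $[t,s]$, such that
\begin{equation}\label{omega}
\E|\omega^{t,x}_s|^2\le C(s-t)^{-2\gamma},\qquad\E|\omega^{t,x}_s-\omega_s^{t,y}|^2\le C(s-t)^{-2\gamma}|x-y|^2,
\end{equation}
and, for $\varphi\in C^1_b(H)$ and $k\in K$,
\begin{equation}\label{IBP}
\E_W\big[D\varphi(X^{t,x}_s)J^{t,x}_sk\big]=\E_W\big[\varphi(X^{t,x}_s)\la\omega^{t,x}_s,k\ra\big]\quad\text{a.s.}
\end{equation}
\end{lemma}
\begin{proof}
Put $\tau=s-t$. In case (a), $J^{t,x}_s=S(\tau)G$. Let $\la\omega,k\ra$ be the Cameron--Martin functional of $\int_t^sS(s-r)\sigma\dd W$ associated with the shift $S(\tau)Gk$. Then \eqref{IBP} is Gaussian integration by parts, $\omega$ does not depend on $x$, and $\E|\omega|^2=\|Q_\tau^{-1/2}S(\tau)G\|_2^2$.

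Case (b) is the Bismut--Elworthy--Li formula \cite{EL} with respect to $W$. The Burkholder and Gr\"onwall inequalities, in $H$ and in $L_2(K,H)$, give $\E|X_r^{t,x}-X_r^{t,y}|^4\le C|x-y|^4$ and
\[
(\E\|J^{t,x}_r\|_2^4)^{1/2}\le C(r-t)^{1-2\gamma},\qquad\E\|J^{t,x}_r-J_r^{t,y}\|_2^2\le C(r-t)^{2-2\gamma}|x-y|^2 .
\]
Hence $\omega^{t,x}_s=\tau^{-1}\int_t^s(\sigma^{-1}J_r^{t,x})^*\dd W(r)$ satisfies \eqref{omega}. For a bounded progressive $u$, apply Girsanov's theorem to $W+\epsilon\int u\,\dd r$ and differentiate at $\epsilon=0$. For every bounded function $\chi$ of $W^0$ this gives
\[
\E[\chi\,D\varphi(X^{t,x}_s)V_s]=\E\Big[\chi\,\varphi(X^{t,x}_s)\int_t^s\la u,\dd W\ra\Big],
\]
where $V$ solves the linearized equation with $V_t=0$ and forcing $\sigma u$. The identity extends to square integrable $u$. For $u_r=\tau^{-1}\sigma^{-1}J^{t,x}_rk$ we have $V_r=\tau^{-1}(r-t)J^{t,x}_rk$, and \eqref{IBP} follows.
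\end{proof}

Taking $\varphi=1$ shows that $\E_W\omega_s^{t,x}=0$. Define the random kernels
\[
P_{t,s}\varphi(x)=\E_W[\varphi(X_s^{t,x})],\qquad D_{t,s}\varphi(x)=\E_W[\varphi(X^{t,x}_s)\omega_s^{t,x}]\in K.
\]
They depend only on the increments of $W^0$ on $[t,s]$.

\begin{lemma}\label{lem:switch}
Let $\dd X=(AX+G\beta)\dd t+\sigma\dd W+\sigma_0(X)\dd W^0$, with $X(0)$ bounded and $\beta$ bounded and progressive. Fix $s$ and put $Y(r)=X_s^{r,X(r)}$. Then $r\mapsto Y(r)$ is Lipschitz from $[0,s]$ to $L^2(\Omega;H)$, with derivative $J_s^{r,X(r)}\beta(r)$ for a.e.\ $r$.
\end{lemma}
\begin{proof}
We have $Y(r)=Y^r(s)$, where $Y^r$ is the solution whose drift $G\beta$ is switched off after time $r$. Gr\"onwall's inequality gives $\sup_t\|Y^{r+\epsilon}(t)-Y^r(t)\|_{L^4}\le C\epsilon$. Since $D\sigma_0$ is Lipschitz, $\Delta=(Y^{r+\epsilon}-Y^r)/\epsilon$ satisfies, for $t>r$ and up to an error $O(\epsilon)$ in $L^2$,
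\[
\Delta(t)=\frac1\epsilon\int_r^{t\wedge(r+\epsilon)}S(t-u)G\beta(u)\dd u+\int_r^tS(t-u)D\sigma_0(Y^r(u))[\Delta(u)]\dd W^0(u).
\]
If $r$ is a Lebesgue point of $\beta:[0,s]\to L^2(\Omega;K)$, the first term converges boundedly in $L^2$ to $S(t-r)G\beta(r)$. Gr\"onwall's inequality then identifies the limit of $\Delta(s)$.
\end{proof}

\subsection{A Law of Large Numbers for Controlled Particles}
The following inequality handles the dependence created by the planner. Its proof uses resampling of one coordinate, as in Stein's method.

\begin{lemma}\label{lem:convex}
Let $(v_i,w_i)$, $i\le n$, be independent random elements of $\R^m\times\R$, with $v_i$ bounded and $\E w_i=0$. Let $(v_i',w_i')$ be independent copies. Let $\Phi\in C^1(\R^m)$ be convex, with $\nabla\Phi$ taking values in the probability simplex. For $c\in\R^m$ and $\mathsf V=c+\sum_iv_i$,
\[
\sum_i\Big(\E[\Phi(\mathsf V)w_i]-\la\E\nabla\Phi(\mathsf V),\E[v_iw_i]\ra\Big)\le\E\max_{j\le m}\sum_i(|w_i|+|w_i'|)(v_i-v_i')_j .
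\]
\end{lemma}
\begin{proof}
Let $\mathsf V^i=\mathsf V-v_i+v_i'$ and $B_i=\Phi(\mathsf V)-\Phi(\mathsf V^i)-\la\nabla\Phi(\mathsf V^i),v_i-v_i'\ra$. The pair $(\mathsf V^i,v_i')$ is independent of $(v_i,w_i)$, and $\mathsf V^i$ has the law of $\mathsf V$. So the $i$-th term on the left equals $\E[B_iw_i]$. By convexity,
\[
0\le B_i\le\la\nabla\Phi(\mathsf V)-\nabla\Phi(\mathsf V^i),v_i-v_i'\ra .
\]
Multiply by $|w_i|$, and exchange $(v_i,w_i)$ with $(v_i',w_i')$ in the term containing $\nabla\Phi(\mathsf V^i)$. This gives
\[
\E[B_iw_i]\le\E\big[(|w_i|+|w_i'|)\la\nabla\Phi(\mathsf V),v_i-v_i'\ra\big].
\]
Sum over $i$ and use that $\nabla\Phi(\mathsf V)$ lies in the simplex.
\end{proof}

For a particle control, let $\beta_i(r)=b(x_i(r),\nu_r,a_i(r))$, where $\nu_r=\mu_{\bx(r)}$, and define
\begin{equation}\label{error}
\mathcal E_s(\varphi)=\frac1n\sum_i\Big[\varphi(x_i(s))-P_{0,s}\varphi(x_i)-\int_0^s\la D_{r,s}\varphi(x_i(r)),\beta_i(r)\ra\dd r\Big].
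\end{equation}
By \eqref{omega}, $\mathcal E_s$ is a random signed measure whose total variation has expectation at most $C$.

\begin{prop}\label{prop:LLN}
There is $C$ such that, for every particle control, every $s\in(0,T]$ and every class $\cC$,
\[
\E\sup_{\varphi\in\cC}\mathcal E_s(\varphi)\le C\,\gn(\cC).
\]
\end{prop}
\begin{proof}
By monotone convergence we may assume that $\cC=\{\varphi_1,\dots,\varphi_m\}$. Bounded Lipschitz functions on $H$ are uniform limits of functions in $C_b^1(H)$ \cite{LL}, and both sides are continuous under uniform approximation. So we may also assume that $\boldsymbol\varphi=(\varphi_j)_j$ is of class $C^1_b$. Let $\Phi(y)=\epsilon\log\sum_je^{y_j/\epsilon}$, which differs from $\max_jy_j$ by at most $\epsilon\log m$.

Let $Y_i(r)$, $J_i(r)$ and $\omega_i(r)$ be $X_s^{r,x}$, $J_s^{r,x}$ and $\omega_s^{r,x}$, computed with the noises $(W^i,W^0)$ at $x=x_i(r)$. Put $w_i(r)=\la\omega_i(r),\beta_i(r)\ra$. Let $\E_r$ denote conditional expectation given the whole of $W^0$ and given $W^1,\dots,W^n$ up to time $r$. Under $\E_r$ the triples $(Y_i,J_i,w_i)(r)$ are independent, and $\E_rw_i(r)=0$. Define
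\[
\mathsf V(r)=\frac1n\sum_i\Big[\boldsymbol\varphi(Y_i(r))-P_{0,s}\boldsymbol\varphi(x_i)-\int_0^r\E_u[\boldsymbol\varphi(Y_i(u))w_i(u)]\dd u\Big].
\]
Then $\mathsf V(s)=\mathcal E_s(\boldsymbol\varphi)$. Lemma \ref{lem:weights}(ii), applied given $W^0$, shows that $\E\max_j\mathsf V_j(0)\le6\gn(\cC)$.

By Lemma \ref{lem:switch}, $r\mapsto\E\Phi(\mathsf V(r))$ is absolutely continuous with derivative
\[
\frac1n\sum_i\E\big\la\nabla\Phi(\mathsf V),\ D\boldsymbol\varphi(Y_i)J_i\beta_i-\E_r[\boldsymbol\varphi(Y_i)w_i]\big\ra .
\]
Under $\E_r$, the vector $\mathsf V$ is a constant plus $\frac1n\sum_i\boldsymbol\varphi(Y_i)$. Fix all the noises except the increments of $W^i$ after $r$, and apply \eqref{IBP} to $y\mapsto\Phi(c+\boldsymbol\varphi(y)/n)$. By continuity, the null set in \eqref{IBP} can be chosen independent of $c\in\R^m$ and $k$. We obtain
\[
\tfrac1n\E_r\la\nabla\Phi(\mathsf V),D\boldsymbol\varphi(Y_i)J_i\beta_i\ra=\E_r[\Phi(\mathsf V)w_i].
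\]
Now apply Lemma \ref{lem:convex} under $\E_r$ with $v_i=\boldsymbol\varphi(Y_i)/n$, then Lemma \ref{lem:weights}(ii) with $c_i=|w_i|+|w_i'|$, and finally \eqref{omega}:
\[
\frac{\dd}{\dd r}\E\Phi(\mathsf V(r))\le12\,\gn(\cC)\,\E|w(r)|_2\le C(s-r)^{-\gamma}\gn(\cC).
\]
Since $\gamma<1$, we conclude by integrating in $r$ and letting $\epsilon\to0$.
\end{proof}

\subsection{Complexity of the One-Particle HJB Equation}
Fix a particle control and freeze the noises as in Section \ref{sec:pass}. Let $\lambda$ be the sum of Lebesgue measure on $[0,T]$ and the unit mass at $T$, and let
\[
\mathcal H(x,\mu,z)=\inf_{a\in\Lambda}\{\la z,b(x,\mu,a)\ra+l(x,\mu,a)\},\qquad z\in K.
\]
The system below is the mild form of the HJB equation of one particle with random costs, written for the gradient along $G$; compare \cite[Chapter 4]{FGS}. The contraction of Gaussian averages in Step 2 is a standard device of learning theory \cite{BM}.

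\begin{prop}\label{prop:HJB}
Let $C_0\ge1$ and let $(\phi_t)_{t\le T}$ be a $\G$-progressive process with values in $C_0\F$. There are $\G$-progressive fields $h$ and $Z$ such that $h_T=\phi_T$ and, for $t<T$,
\begin{equation}\label{HJB}
Z_t(x)=\E\Big[\int_{(t,T]}D_{t,s}h_s(x)\lambda(\dd s)\,\Big|\,\G_t\Big],\qquad h_t(x)=\phi_t(x)+\mathcal H(x,\nu_t,Z_t(x)).
\end{equation}
The supremum norm and the Lipschitz constant of $Z_t$ are at most $C(T-t)^{-\gamma}$. Moreover, $h_t$ belongs a.s.\ to a deterministic class $\cC_t$ with $\gn(\cC_t)\le C(T-t)^{-\gamma}r_n$. The constant depends only on $C_0$ and the data.
\end{prop}
\begin{proof}
Write $[h_s]\le p$ if $h_s$ belongs a.s.\ to a deterministic class $\cC_s\subset\mathrm{BL}_p$ with $\gn(\cC_s)\le pr_n$. We can then take for $\cC_s$ the support of the law of $h_s$. With this choice, suprema over $\cC_s$ are essential suprema over an independent copy of $h_s$, and so are measurable in $s$.

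Let $p(T)=C_0$ and $p(t)=C_1(T-t)^{-\gamma}e^{\varkappa(T-t)}$ for $t<T$, with $C_1,\varkappa$ to be chosen. Put
\[
\bar p(t)=\int_{(t,T]}(s-t)^{-\gamma}p(s)\lambda(\dd s)\ge T^{-\gamma}.
\]
Take a progressive $h$ with $h_T=\phi_T$ and $[h_s]\le p(s)$ for all $s$. Define $Z$ by the first formula in \eqref{HJB}, and let $h'$ be the right-hand side of the second. We show that $[h_t']\le C\bar p(t)$, with $C$ independent of $C_1$ and $\varkappa$.

\textbf{Step 1: the gradient.} The kernels $D_{t,s}$ are independent of $\G_t$. By \eqref{omega} and the Lipschitz dependence of $X_s^{t,x}$ on $x$ in $L^2$, the field $Z_t$ is bounded and Lipschitz with constant $C\bar p(t)$. A progressive version is obtained by taking optional projections for $x$ in a countable dense set and extending by continuity. The same independence gives
\begin{equation}\label{support}
\frac1n\sum_i\la k_i,Z_t(z_i)\ra\le\int_{(t,T]}\E\sup_{\varphi\in\cC_s}\frac1n\sum_i\la k_i,\omega_s^{t,z_i}\ra\varphi(X_s^{t,z_i})\,\lambda(\dd s).
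\end{equation}
Both sides are continuous in $(z,k)\in H^n\times K^n$, so a.s.\ this holds for all $(z,k)$. Thus $Z_t$ belongs a.s.\ to the deterministic set $\mathcal Z$ of all maps $H\to K$ which satisfy \eqref{support} and the two preceding bounds.

Take all $z_i=x$ and all $k_i=\pm k$ in \eqref{support}. By the Cauchy--Schwarz inequality, every $Z\in\mathcal Z$ satisfies $|\la k,Z(x)\ra|\le|\Sigma_x^{1/2}k|$, where
\[
\Sigma_x=\bar p(t)\int_{(t,T]}(s-t)^\gamma p(s)\,\E[\omega_s^{t,x}\otimes\omega_s^{t,x}]\,\lambda(\dd s),\qquad\Tr\Sigma_x\le C\bar p(t)^2 .
\]

\textbf{Step 2: the Hamiltonian.} The function $h'_t-\phi_t$ belongs a.s.\ to
\[
\cC'=\{\mathcal H(\cdot,\mu,Z(\cdot)):\ \mu\in\mathcal P_2(H),\ Z\in\mathcal Z\}\subset\mathrm{BL}_{C\bar p(t)}.
\]
By Assumption \ref{A3} and Step 1,
\begin{multline*}
|\mathcal H(x,\mu,Z(x))-\mathcal H(x,\mu',Z'(x))|\\
\le C|Z(x)-Z'(x)|+C\bar p(t)|\theta(x,\mu)-\theta(x,\mu')|+|\Sigma_x^{1/2}\Theta(x)\la\psi,\mu-\mu'\ra|.
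\end{multline*}
Fix $z\in H^n$ and a finite family of pairs $(\mu,Z)$. The vectors $Z(z_i)$ span a finite dimensional subspace $K_0\subset K$. Let $g_i',g_i'',g_i'''$ be independent centered Gaussian vectors: standard in $K_0$, standard in $\R^q$, and with covariance $\Sigma_{z_i}$ in $K$, respectively. The Sudakov--Fernique inequality \cite[Theorem 7.2.11]{Ve} states that, of two centered Gaussian processes, the one with larger $L^2$-increments has the larger expected maximum. It gives
\begin{multline*}
\E\max\frac1n\sum_ig_i\mathcal H(z_i,\mu,Z(z_i))\le C\,\E\max\frac1n\sum_i\la g_i',Z(z_i)\ra\\
+C\bar p(t)\,\E\max\frac1n\sum_i\la g_i'',\theta(z_i,\mu)\ra+C\,\E\max\Big\la\frac1n\sum_i\Theta(z_i)^*g_i''',\la\psi,\mu\ra\Big\ra .
\end{multline*}
For the first term use \eqref{support} with $k_i=g_i'$. Given $(W,W^0)$, the variables $\la g_i',\omega_s^{t,z_i}\ra$ are independent Gaussians with variances at most $|\omega_s^{t,z_i}|^2$. So Lemma \ref{lem:weights}(i) and \eqref{omega} bound this term by $C\bar p(t)r_n$. The second term is at most $C\bar p(t)qLr_n$. The third is at most $Cn^{-1}(\sum_i\Tr\Sigma_{z_i})^{1/2}\le C\bar p(t)n^{-1/2}\le C\bar p(t)r_n$. Hence $\gn(C_0\F+\cC')\le C\bar p(t)r_n$, and $[h'_t]\le C\bar p(t)$.

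\textbf{Step 3: the fixed point.} From $e^{-y}\le y^{-(1-\gamma)/2}$ we get
\[
\int_t^T(s-t)^{-\gamma}p(s)\dd s\le C\varkappa^{-(1-\gamma)/2}p(t).
\]
Taking $C_1$ and $\varkappa$ large, we obtain $[h_t']\le p(t)$. Since $\mathcal H$ is Lipschitz in $z$, the same inequality makes $h\mapsto h'$ a contraction for the norm $\sup_{t<T}p(t)^{-1}\operatorname{ess\,sup}\|h_t\|_\infty$. The bound $[h_t]\le p(t)$ passes to uniform limits, because enlarging a class by $\epsilon$ in the supremum norm adds at most $\epsilon$ to $\gn$. The fixed point has all the stated properties.
\end{proof}

\subsection{The Inequality $u_n\le\V+Cr_n$}
Let $\alpha$ be any control for $\mu_\bx$ and form the independent copies of Section \ref{sec:pass}. Lemma \ref{lem:weights}(ii), applied given $W^0$, yields $\E d_\F(\mu_{\mathbf X(t)},m_t)\le6r_n$. Let $\bx(\cdot)$ solve \eqref{particles} with the controls $a_i$. Since $d_\F\le d_1$, Lemma \ref{lem:L1} and Gr\"onwall's inequality give $\frac1n\sum_i\E|x_i(t)-X_i(t)|\le Cr_n$. By \eqref{copies},
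\begin{equation}\label{easy}
u_n(\bx)\le J_n(\bx;\mathbf a)\le J(\mu_\bx;\alpha)+Cr_n .
\end{equation}
It remains to take the infimum over $\alpha$.

\subsection{The Inequality $\V\le u_n+Cr_n$}
Fix a particle control $\mathbf a$ and freeze the noises. For a $\G^+$-progressive control $\alpha$, let $X^\alpha$ solve \eqref{MKV} with the \emph{given} flow $\nu$ in place of $m$. Let $m^\alpha_t=\Law(X^\alpha(t)|\G_T)$. The $\sigma$-fields $\G_t^+$ and $\G_T$ are conditionally independent given $\G_t$, so $m^\alpha$ has a $\G$-progressive version.

\textbf{Step 1: penalization.} Let $(X,m)$ be the true solution of \eqref{MKV} for $\alpha$, with laws conditioned on $\G_T$. We have
\[
\E d_\F(m_t,\nu_t)\le\E|X(t)-X^\alpha(t)|+\E d_\F(m^\alpha_t,\nu_t).
\]
By Lemma \ref{lem:L1} and Gr\"onwall's inequality, $\E|X(t)-X^\alpha(t)|\le C\int_0^T\E d_\F(m_s^\alpha,\nu_s)\dd s$. Hence, for a constant $C_0\ge1$ depending only on the data,
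\begin{equation}\label{penal}
\V(\mu_\bx)\le\E\Big[\int_0^Tl(X^\alpha,\nu_t,\alpha)\dd t+U(\nu_T)+C_0\int d_\F(m_s^\alpha,\nu_s)\lambda(\dd s)\Big].
\end{equation}

\textbf{Step 2: minimax.} Let $\mathfrak P$ be the set of $\G$-progressive processes $\phi$ with values in $C_0\F$, and put
\[
\mathfrak L(\alpha,\phi)=\E\Big[\int_0^Tl(X^\alpha,\nu_t,\alpha)\dd t+U(\nu_T)+\int\big(\phi_s(X^\alpha(s))-\la\phi_s,\nu_s\ra\big)\lambda(\dd s)\Big].
\]
By selection from a countable dense subset of $\F$, the right-hand side of \eqref{penal} equals $\sup_{\phi}\mathfrak L(\alpha,\phi)$.

Ky Fan's theorem \cite{Fan} allows $\inf_\alpha$ and $\max_\phi$ to be exchanged under the following conditions: $\mathfrak P$ is compact and convex; each $\mathfrak L(\alpha,\cdot)$ is continuous and affine; and every convex combination of two functions $\mathfrak L(\alpha,\cdot)$ is again such a function. The last condition holds because a part of $\upsilon$ can be used to choose at random between two controls. For the first two, let $(e_j)$ be dense in $H$. The map $\phi\mapsto(2^{-j}\phi(e_j))_j$ identifies $\mathfrak P$ with a closed bounded convex subset of $L^2(\lambda\otimes\mathbb P;\ell^2)$, which is weakly compact. On this set $\mathfrak L(\alpha,\cdot)$ is affine, and norm continuous by dominated convergence. It is therefore weakly continuous. We obtain one $\phi\in\mathfrak P$ such that
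\begin{equation}\label{dual}
\V(\mu_\bx)\le\inf_\alpha\mathfrak L(\alpha,\phi).
\end{equation}

\textbf{Step 3: the one-particle problem.} Let $(h,Z)$ be given by Proposition \ref{prop:HJB} for this $\phi$, and set
\[
v=\E\int\la P_{0,s}h_s,\mu_\bx\ra\lambda(\dd s),\qquad
\Delta_t(x,a)=\la Z_t(x),b(x,\nu_t,a)\ra+l(x,\nu_t,a)-\mathcal H(x,\nu_t,Z_t(x))\ge0 .
\]
Write $\beta=b(X^\alpha,\nu,\alpha)$. For $\varphi\in C_b^1(H)$, Lemma \ref{lem:switch} and \eqref{IBP} give
\[
\la\varphi,m_s^\alpha\ra=\la P_{0,s}\varphi,\mu_\bx\ra+\int_0^s\E\big[\la D_{r,s}\varphi(X^\alpha(r)),\beta(r)\ra\,\big|\,\G_T\big]\dd r .
\]
Both sides are finite random signed measures in $\varphi$. By separability, the identity holds a.s.\ for all bounded Lipschitz $\varphi$ at once, so we may take $\varphi=h_s$. Integrate with respect to $\lambda\otimes\mathbb P$. By \eqref{HJB} and the conditional independence of $\G^+_r$ and $\G_T$,
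\[
\E\int h_s(X^\alpha(s))\lambda(\dd s)=v+\E\int_0^T\la Z_r(X^\alpha(r)),\beta(r)\ra\dd r.
\]
Substituting the formula for $h$, we find
\begin{equation}\label{verif}
\E\Big[\int_0^Tl(X^\alpha,\nu_t,\alpha)\dd t+\int\phi_s(X^\alpha(s))\lambda(\dd s)\Big]=v+\E\int_0^T\Delta_t(X^\alpha(t),\alpha(t))\dd t .
\end{equation}

The last term can be made arbitrarily small. Take a grid $(t_k)$ and define $\alpha$ recursively. On $[t_k,t_{k+1})$, let $\alpha(t)$ be the first element $a$ of a fixed dense sequence in $\Lambda$ such that $\Delta_t(S(t-t_k)X^\alpha(t_k),a)\le\epsilon$. The function $\Delta_t(\cdot,a)$ is Lipschitz with constant $C(T-t)^{-\gamma}$. Also $\E|X^\alpha(t)-S(t-t_k)X^\alpha(t_k)|$ tends to $0$ with the mesh, uniformly in $t$. Thus \eqref{dual} and \eqref{verif} give
\begin{equation}\label{Vbound}
\V(\mu_\bx)\le v+\E U(\nu_T)-\E\int\la\phi_s,\nu_s\ra\lambda(\dd s).
\end{equation}

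\textbf{Step 4: the particles.} We repeat this computation for the particles, starting from the definition \eqref{error} with $\varphi=h_s$. Since $x_i(r)$ and $\beta_i(r)$ are $\G_r$-measurable, we obtain
\begin{multline*}
\E\Big[\int_0^T\frac1n\sum_il(x_i,\nu_t,a_i)\dd t+\int\la\phi_s,\nu_s\ra\lambda(\dd s)\Big]\\
=v+\E\int_0^T\frac1n\sum_i\Delta_t(x_i(t),a_i(t))\dd t+\E\int\mathcal E_s(h_s)\lambda(\dd s).
\end{multline*}
The function $h_s$ depends on all the noises, but it lies in the deterministic class $\cC_s$, with $\cC_T\subset C_0\F$. Use $\Delta\ge0$ and \eqref{Vbound}. Then apply Proposition \ref{prop:LLN} to $-\cC_s$, which has the same complexity as $\cC_s$:
\[
\V(\mu_\bx)-J_n(\bx;\mathbf a)\le\int\E\sup_{\varphi\in-\cC_s}\mathcal E_s(\varphi)\,\lambda(\dd s)\le Cr_n\Big(1+\int_0^T(T-s)^{-\gamma}\dd s\Big)\le Cr_n .
\]
Taking the infimum over $\mathbf a$ completes the proof of Theorem \ref{thm:rate}. \qed

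\begin{remark}
By \eqref{easy} and Theorem \ref{thm:rate}, the independent copies of an $\epsilon$-optimal mean-field control are $(\epsilon+Cr_n)$-optimal for the particle system. Under these controls each particle uses only its own data and the common noise.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Synchronization of stochastic heat equations}
Let $H=K=\Xi=L^2(0,1)$, and let $A$ be the Neumann Laplacian. Consider the Kuramoto-type system
\[
\dd y_i=\Big[Ay_i+F(y_i)+\frac cn\sum_{j=1}^n\sin(y_j-y_i)+a_i\Big]\dd t+\dd W^i+\sum_{k\ge1}(p_k+q_ky_i)\dd B^k .
\]
Here $F:\R\to\R$ is bounded and Lipschitz, and the $W^i$ are space-time white noises. The $B^k$ are common Brownian motions, and $\sum_k(\|p_k\|_{L^2}^2+\|q_k\|_{L^\infty}^2)<\infty$. The local order parameter is $\la\psi,\mu_{\mathbf y}\ra$, where $\psi(y)=(\cos y,\sin y)\in Y:=H^2$. For arbitrary Lipschitz functions $\Psi_1,\Psi_2:Y\to\R$, we minimize
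\[
\E\Big[\int_0^T\Big(\frac1{2n}\sum_i|a_i(t)|^2+\Psi_1(\la\psi,\mu_{\mathbf y(t)}\ra)\Big)\dd t+\Psi_2(\la\psi,\mu_{\mathbf y(T)}\ra)\Big].
\]
The choice $\Psi_j=-|\cdot|$ rewards synchronization, and is neither convex nor smooth.

Assumption \ref{A3} holds with $\F$ as in \eqref{hilbertrate}, $\theta=\Psi_1(\la\psi,\mu\ra)$ and $\Theta(y)(u,w)=c(w\cos y-u\sin y)$. The coupling is Lipschitz in $y$ because the components of $\la\psi,\mu\ra$ are bounded by $1$ pointwise. Since $\|S(t)\|_2\le Ct^{-1/4}$, Assumptions \ref{A1} and \ref{A4}(b) hold with $G=\sigma=I$ and $\gamma=3/4$. Theorem \ref{thm:rate} and Remark \ref{rem:unbounded} give, for every horizon and every coupling strength,
\[
\sup_{\mathbf y\in H^n}|u_n(\mathbf y)-\V(\mu_{\mathbf y})|\le Cn^{-1/2}.
\]

Assumption \ref{A4}(a) covers colored noise in any space dimension. Suppose that $A\le0$ and $\sigma$ are diagonal in one orthonormal basis, and that $G=\sigma G_0$ with $G_0$ Hilbert--Schmidt. The inequality $2u/(e^{2ut}-1)\le1/t$ gives $\|Q_t^{-1/2}S(t)G\|_2\le t^{-1/2}\|G_0\|_2$.

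\subsection{Advertising and vintage capital with individual shocks}
Both economic models of \cite[Section 9]{dFGSW} neglect shocks to individual units. We now add such shocks, and drop the concavity of the revenues while keeping them Lipschitz. The control costs are taken continuous and of quadratic growth, so that Remark \ref{rem:unbounded} applies.

In the advertising model with delay the control is scalar. Hence $\Gamma$ has finite trace, and Theorem \ref{thm:conv} gives convergence of the values.

In the vintage capital model, $H=K=L^2(0,\bar\vartheta)$, $A=-\partial_\vartheta-\delta$ with zero inflow, and $G=I$. The Gramian is multiplication by $\int_0^{T\wedge\vartheta}e^{-2\delta t}\dd t$, which is not compact. By Theorem \ref{thm:fail}, with investments in the unit ball and any nonzero individual shock, the mean-field limit fails for some smooth pairwise cost. The particular data of \cite{dFGSW}, however, are Lipschitz for the weaker norm $|A^{-1}x|$. Take the completion $H_{-1}$ under this norm as the state space. Then $G$ becomes the compact embedding $H\to H_{-1}$, the Gramian is compact, and Theorem \ref{thm:conv} applies. Thus, once individual shocks are present, the weak continuity of the data assumed in \cite{dFGSW} cannot be replaced by smoothness in $H$.

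\end{document}
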